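\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\one{\mathbf 1}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The grasshopper problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension $n\ge 3$, balls are the only sets of given volume that maximize the probability of staying in the set after a short random jump of fixed length. We prove this, with a sharp remainder, in Euclidean, spherical, and hyperbolic space. As a consequence, large sets satisfy the Riesz--Sobolev inequality for kernels that need not be monotone.
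\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\mu$ be a rotation-invariant probability measure on $\RR^n$, and consider the interaction energy
$$
\E_\mu(A)=\int |A\cap(A-z)|\,d\mu(z)
$$
of a set $A$ of finite positive volume. Divided by $|A|$, this is the probability that a random point of $A$ is still in $A$ after a jump drawn from $\mu$. If $\mu$ has a radially decreasing density, the Riesz--Sobolev inequality says that $\E_\mu(A)\le \E_\mu(A^*)$, where $A^*$ is a ball of the same volume~\cite{LL}. The proofs by symmetrization depend on the monotonicity of the density. How much of the inequality survives without it?

Every such $\mu$ is a mixture of uniform measures on spheres, so the basic case is a jump of fixed length $\eps$. This is the \emph{grasshopper problem} of Goulko and Kent~\cite{GK}, who proved that in the plane the disk is not optimal for any $\eps>0$. In three dimensions, the simulations of Llamas, Kent-Dobias, Chen, Kent, and Goulko~\cite{LKCKG} indicate that the ball is optimal for short jumps. We prove that this is so in every dimension $n\ge 3$.

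Let $\XX$ be Euclidean space $\RR^n$, the unit sphere $\mathbb S^n$, or hyperbolic space $\mathbb H^n$, and set
\begin{equation}
\label{eq:def-E}
\E_\eps(A)=\int_A\int_{S^{n-1}}\one_A(\exp_x\eps\omega)\,d\sigma(\omega)\,dx\,,
\end{equation}
where $\sigma$ is the uniform probability measure on the directions at $x$. Fix a radius $R>0$, with $R<\pi$ on the sphere. Write $B_z$ for the open ball of radius $R$ about $z$, and $B=B_o$ for the one about a chosen origin. For $|A|=|B|$, we compare the \emph{deficit}
$$
\delta_\eps(A):=\E_\eps(B)-\E_\eps(A)
$$
with the Fraenkel asymmetry and a weighted version of it,
$$
\alpha(A):=\inf_z|A\Delta B_z|\,,\qquad
\gamma(A):=\inf_z\int_{A\Delta B_z}\min\{1,\dist(x,\partial B_z)\}\,dx\,.
$$
Since a thin shell about $\partial B$ has volume comparable to its width, $\gamma$ is bounded below by a constant multiple of $\alpha^2$.

\begin{theorem}[Short jumps]
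\label{thm:main}
Let $n\ge 3$. There are constants $\eps_0,c>0$, depending only on $\XX$ and $R$, such that
$$
\delta_\eps(A)\ge c\,\eps\,\gamma(A)
$$
for all $0<\eps\le\eps_0$ and all measurable $A\subset\XX$ with $|A|=|B|$. In particular, up to null sets, the only maximizers of $\E_\eps$ at this volume are balls.
\end{theorem}

The resulting bound $\delta_\eps\ge c'\eps\alpha^2$ has the optimal order in both $\eps$ and $\alpha$, see Example~\ref{ex:squeeze}. In $\RR^n$, scaling shows that $\eps_0$ may be taken proportional to $R$. Mixing the jump lengths gives a solution of the nonlocal isoperimetric problem at large volume.

\begin{theorem}[General kernels]
\label{thm:kernel}
Let $n\ge3$, and let $\mu$ be a nonzero, nonnegative, rotation-invariant measure on $\RR^n\setminus\{0\}$ with $\int|z|\,d\mu<\infty$. Set $P_\mu(A)=\int|A\setminus(A-z)|\,d\mu(z)$. There exists $v_0$ such that
$$
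P_\mu(A)\ge P_\mu(A^*)
$$
whenever $v_0\le|A|<\infty$, with equality only for balls.
\end{theorem}

For probability measures, this is the inequality $\E_\mu(A)\le\E_\mu(A^*)$. We do not determine the largest admissible $\eps_0$ in Theorem~\ref{thm:main}. For local optimality in $\RR^n$, however, the threshold is exactly the radius.

\begin{theorem}[Local threshold]
\label{thm:local}
Let $\XX=\RR^n$ with $n\ge 3$, and $R=1$. For each $\eps\in(0,1)$ there exists $c>0$ such that $\delta_\eps(A)\ge c\,\gamma(A)$ whenever $|A|=|B|$ and $\alpha(A)\le c$. For each $\eps>1$ there are sets of volume $|B|$ with arbitrarily small asymmetry and negative deficit.
\end{theorem}

Our starting point is the stability proof of Burchard and Chambers for Riesz potentials~\cite{BC}, which adapts a method of Fuglede~\cite{Fu} to sets with no regularity. They record the mass of $A\Delta B$ on each ray, reduce the first and second variation to integrals over the sphere of directions, and compare the two by the Funk--Hecke formula. Related reductions appear in work of Christ~\cite{Ch} and of Frank and Lieb~\cite{FL}. In those papers a rearrangement inequality is available. Here there is none, the kernel is a singular measure, and the two variations cancel to relative order $\eps^2$. We deal with this by reading their difference as a count of inversions, which obeys a triangle inequality.

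The grasshopper problem arose from the study of Bell inequalities, where the relevant sets are subsets of $\mathbb S^2$ that contain one point of each antipodal pair. Kent and Pital\'ua-Garc\'ia~\cite{KP} showed that a hemisphere is optimal among such sets when $\pi/\eps$ is an integer, and conjectured that it is optimal for all small $\eps$. Chistikov, Goulko, Kent, and Paterson~\cite{CGKP} disproved this. Theorem~\ref{thm:main} with $R=\pi/2$ shows that the statement is true on $\mathbb S^n$ for every $n\ge3$, even without the antipodal constraint. In Euclidean space, the earlier evidence for the ball consists of simulations and linear stability calculations~\cite{LKCKG}; we know of no previous proof of its optimality for any jump length. For nonlocal perimeters with general kernels, Cesaroni and Novaga~\cite{CN} study the existence of minimizers for a relaxed problem. Balls have been identified as minimizers at large volume in other nonlocal models~\cite{FL,GMP}, where the leading term is a monotone interaction or the classical perimeter.

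Three further ideas are borrowed. The identity in Section~\ref{sec:first} is a nonlocal calibration of the kind introduced by Cabr\'e~\cite{Ca} and Pagliari~\cite{Pa}, and its remainder is an analogue of the oscillation index of Fusco and Julin~\cite{FJ}. Union bounds along chains of equal steps are used in~\cite{KP} and, for Gaussian noise, by Kindler, Kirshner, and O'Donnell~\cite{KKO}. The smoothing in Section~\ref{sec:reduce} is in the spirit of Bourgain, Brezis, and Mironescu~\cite{BBM}.

Two questions remain open.

\begin{question}
In $\RR^n$ with $n\ge3$, is the ball a global maximizer of $\E_\eps$ for every $\eps\le R$?
\end{question}
By Theorem~\ref{thm:local}, no larger range is possible, and for a given $\eps<R$ a better competitor cannot be arbitrarily close to a ball.

\begin{question}
For which measures on the plane does Theorem~\ref{thm:kernel} hold?
\end{question}
It fails for the uniform measure on a circle~\cite{GK}, and holds for strictly radially decreasing densities.

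\section{Outline of the proof}
\label{sec:outline}

Throughout, $n\ge3$ and $A$ is a Borel set with $|A|=|B|$. Let $\sn r$ stand for $r$, $\sin r$, or $\sinh r$ in the three geometries, and put $\ct=\sn'/\sn$, so that $\ct'=-\sn^{-2}$. We abbreviate $\rho=\sn R$. In polar coordinates $x=(r,\xi)$, where $r=|x|$ is the distance from $o$, the volume element is $|S^{n-1}|\sn^{n-1}\!r\,dr\,d\sigma(\xi)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\sigma)$.

Let $\nu_\tau$ be the image of $dx\,d\sigma(\omega)$ under $(x,\omega)\mapsto(x,\exp_x\tau\omega)$. The isometry group $G$ of $\XX$ is unimodular and acts transitively on pairs at a given distance. Hence, with a suitable normalization of Haar measure,
\begin{equation}
\label{eq:Haar}
\int\Psi\,d\nu_\tau=\int_G\Psi(gx_0,gy_0)\,dg
\end{equation}
for any two points $x_0,y_0$ at distance $\tau$. In particular, $\nu_\tau$ is symmetric. We set
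$$
P_\tau(A):=\nu_\tau(A\times A^c)=|A|-\E_\tau(A)\,,
$$
so that $\delta_\eps(A)=P_\eps(A)-P_\eps(B)$.

Consider a jump of length $\tau$ from $(r,\xi)$ to $(s,\eta)$. Let $p$ be the outward radial component of its initial direction, and $\theta_\tau(r,s)$ the angle between $\xi$ and $\eta$. The law of cosines gives
\begin{align}
\label{eq:cos1}
\sn^2\tfrac s2&=\sn^2\tfrac r2+\sn' r\,\sn^2\tfrac\tau2+\tfrac p2\,\sn r\,\sn\tau\,,\\
\label{eq:cos2}
\sn^2\tfrac\tau2&=\sn^2\tfrac{r-s}2+\sn r\,\sn s\,\sin^2\tfrac{\theta_\tau(r,s)}2\,.
\end{align}
Under $\sigma$, the variable $p\in(-1,1)$ has density $b(1-p^2)^{(n-3)/2}\le b$, where $b=|S^{n-2}|/|S^{n-1}|$. By Eq.~\eqref{eq:cos1}, for given $r$ the radius $s$ has density
\begin{equation}
\label{eq:density}
k_\tau(r,s)=b\,(1-p^2)^{\frac{n-3}2}\,\frac{\sn s}{\sn r\,\sn\tau}
\end{equation}
on its range. Given $r$ and $s$, the pair $(\xi,\eta)$ is uniformly distributed under $\nu_\tau$ among the pairs at angle $\theta_\tau(r,s)$, by rotation invariance.

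Most of the analysis takes place in a shell $|r-R|\le w$. The width $w$ is smaller than a constant that depends only on $\XX$ and $R$. In particular, we require that $w\le1$, that $\sn r\ge\rho/2$ for $|r-R|\le2w$, and that $2|\ct R|<\ct w$. The constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\XX$ and $R$; we write $C_w$ if they may also depend on $w$.

Let $f=\one_A-\one_B$ and $f_t(\xi)=f(R+t,\xi)$. Following~\cite{BC}, we introduce the masses along the rays,
$$
M_+=\int_0^wf_t\,dt\,,\qquad M_-=-\int_{-w}^0f_t\,dt\,,\qquad M=M_+-M_-\,,
$$
and the two spherical integrals
\begin{equation}
\label{eq:VW}
V=2\int_{-w}^w|t|\,\|f_t\|^2\,dt\,,\qquad W_\theta=\langle M,T_\theta M\rangle\,.
\end{equation}
Here $T_\theta M(\xi)$ is the mean of $M$ over the directions at angle $\theta$ from $\xi$. On each ray $\int|t|\,|f_t|\,dt$ is smallest when the mass is adjacent to $t=0$, and therefore
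\begin{equation}
\label{eq:bathtub}
\|M\|^2\le\|M_+\|^2+\|M_-\|^2\le V\,.
\end{equation}
To keep track of the mass outside the shell, set
$$
\Gamma=\int_{A\Delta B}\min\bigl\{1,\bigl||x|-R\bigr|\bigr\}\,dx\,,\qquad
F_\lambda=\bigl\{x\in A\Delta B:\bigl||x|-R\bigr|>\lambda\bigr\}\,.
$$
Then $\gamma(A)\le\Gamma\lesssim V+|F_w|$, and $|F_\lambda|\le\Gamma/\lambda$ for $\lambda\le1$. Finally, fix a smooth function $\psi$ with $\psi'(R)=-1$, whose derivative has compact support in $(0,\infty)$, or in $(0,\pi)$ on the sphere. We call $A$ \emph{centered} if
\begin{equation}
\label{eq:centered}
\int_A\psi'(|x|)\,\xi\,dx=0\,.
\end{equation}

\subsection*{The toy model}
This paragraph is only a guide to the proof. If $\partial A$ is a small smooth graph over $\partial B$, then to second order $\delta_\eps(A)$ is a positive multiple of
$$
V\cos\vartheta-W_\vartheta=(V-W_\vartheta)-(1-\cos\vartheta)V\,,
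$$
where $\vartheta=\theta_\eps(R,R)\approx\eps/\rho$. The difference is of order $\vartheta^2V$, so approximating $V$ and $W_\vartheta$ separately is of no use as $\eps\to0$. But $V-W_\vartheta$ has a meaning for every set. It counts the \emph{inversions} at angle $\vartheta$, that is, the pairs where a point of $A$ lies farther from the origin than a point of $A^c$. An inversion at a fixed angle $\theta$ can be split into about $\theta/\vartheta$ jumps, one of which must again be an inversion. This leads to
$$
\vartheta^{-2}(V-W_\vartheta)\gtrapprox\theta^{-2}(V-W_\theta)\,.
$$
For centered sets and $\theta=\frac14$, the Funk--Hecke multipliers bound the right hand side below by about $\frac9{10}V$, which beats $\vartheta^{-2}(1-\cos\vartheta)V\approx\frac12V$. In the plane, the multipliers are $\cos k\theta$, and there is no such gap.

\bigskip
Section~\ref{sec:first} gives the exact form of this splitting, and Section~\ref{sec:second} estimates the inversions. In Section~\ref{sec:reduce} we show that near-maximizers are close to a ball, center them, and bound their mass outside the shell. The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:long}.

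\section{Some deformations of the ball}
\label{sec:deform}

The examples in this section are set in $\RR^n$, with $R=1$. The first one explains why sets have to be centered.

\begin{example}[Translation]
Let $A=B+\lambda e_1$ with $\lambda$ small. Then $M=\lambda\xi_1+O(\lambda^2)$, $V=\|M\|^2$, and $W_\theta=V\cos\theta+O(\lambda^3)$. The two terms in the toy model cancel, as they must, since $\delta_\eps(A)=0$.
\end{example}

The second one shows that the remainder in Theorem~\ref{thm:main} has the correct order.

\begin{example}[Ellipsoid]
\label{ex:squeeze}
Let $A=LB$, where $L={\rm diag}(e^\lambda,e^{-\lambda},1,\dots,1)$ and $\lambda>0$ is small. Then $\alpha(A)$ is comparable to $\lambda$. The function $\tau\mapsto P_\tau(B)$ is concave, increasing, and Lipschitz, since its derivative is $|B^{n-1}|(1-\tau^2/4)_+^{(n-1)/2}$. Moreover, the mean of $|L^{-1}\omega|^2$ is $1+O(\lambda^2)$. By Jensen's inequality,
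$$
P_\eps(A)=\int P_{\eps|L^{-1}\omega|}(B)\,d\sigma(\omega)\le P_\eps(B)+C\eps\lambda^2\,.
$$
Thus $\delta_\eps(A)\lesssim\eps\,\alpha^2(A)$.
\end{example}

The last one proves the second half of Theorem~\ref{thm:local}.

\begin{example}[Hollow ball]
\label{ex:hollow}
Let $\eps>1$ and $0<\lambda<\min\{\eps-1,\frac12\}$. No point of $\lambda B$ lies at distance $\eps$ from a point of $B$, so removing $\lambda B$ from $B$ does not change the energy. Put it back with its center at $(\eps+\frac34)e_1$. It is then disjoint from $B$, and has positive interaction with a neighborhood of $\frac34e_1$. The resulting set has negative deficit and asymmetry at most $2\lambda^n|B|$.
\end{example}

\section{First variation}
\label{sec:first}

In this section, we calibrate $P_\eps$ by the spheres about the origin. Let $\chi(x)=\min\{1,2\rho^{-1}\sn|x|\}$, and define
\begin{equation}
\label{eq:def-X}
\zeta(x,y)=\min\{\chi(x),\chi(y)\}\,\sgn(|y|-|x|)\,,\qquad
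X=\int_{A\times A^c}(1-\zeta)\,d\nu_\eps\,.
\end{equation}
The integrand $1-\zeta$ is nonnegative. It is at least $1$ if $|y|\le|x|$, and equals $2$ if $|y|<|x|$ and both points lie in the shell. It is convenient to put
$$
Z=\tfrac12\,b\,|S^{n-1}|\,\rho^{n-3}\,\eps\,.
$$

\begin{prop}[Splitting the deficit]
\label{prop:first}
For $0<\eps\le w$,
$$
\delta_\eps(A)\ge X-(1+O(w))\,ZV-C\eps\,|F_w|\,.
$$
\end{prop}

\begin{proof}
Let $H(x)=\int\zeta(x,\exp_x\eps\omega)\,d\sigma(\omega)$. Since $\zeta$ is antisymmetric, its integral over $A\times A$ vanishes, and so
$$
P_\eps(A)=X+\int_{A\times A^c}\zeta\,d\nu_\eps=X+\int_AH\,dx\,.
$$
For $A=B$ the term $X$ vanishes, because $\zeta=1$ on every jump from $B$ to $B^c$. Subtracting, and using $\int f\,dx=0$, we obtain
\begin{equation}
\label{eq:calibration}
\delta_\eps(A)=X+\int f\,\bigl(H-H|_{\partial B}\bigr)\,dx\,.
\end{equation}

Let $h(r)$ be the mean of $\sgn(s-r)$ over the jumps of length $\eps$ from radius $r$. By Eq.~\eqref{eq:cos1}, $s>r$ if and only if $p>-\ct r/\ct\frac\eps2$. The density of $p$ is even and bounded by $b$. Hence
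$$
|h(r)|\le\frac{2b\,|\ct r|}{\ct\frac\eps2}\,,\qquad
|h(r)-h(R)|\le\frac{2b\,|\ct r-\ct R|}{\ct\frac\eps2}\,.
$$
As $\chi$ is Lipschitz, $H(x)=\chi(x)h(|x|)+O(\eps)$. The product $\chi(x)\ct|x|$ is bounded, and therefore $|H|\lesssim\eps$ on $\XX$. It follows that $F_w$ contributes $O(\eps|F_w|)$ to the integral in Eq.~\eqref{eq:calibration}.

On the shell, $H(x)=h(|x|)$, and
$$
|h(R+t)-h(R)|\le(1+O(w))\,b\,\eps\,\rho^{-2}|t|\,.
$$
The volume element there is $(1+O(w))|S^{n-1}|\rho^{n-1}dt\,d\sigma$. Since $|f|=f^2$, the shell contributes at most $(1+O(w))ZV$ in absolute value.
\end{proof}

\section{Second variation}
\label{sec:second}

We now bound $X$ from below by the spherical integrals of Eq.~\eqref{eq:VW}, taken at an angle that does not depend on $\eps$.

\begin{prop}[Passage to a fixed angle]
\label{prop:second}
For $\theta=\frac14$ and $0<\eps\le w$,
$$
V-W_\theta\le(1+O(w))\,\frac{\theta^2}2\,\frac XZ\,.
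$$
\end{prop}

Let $I(r,s,\theta)$ be the probability that $(r,\xi)\in A$ and $(s,\eta)\notin A$, where $(\xi,\eta)$ is a uniformly distributed pair of directions at angle $\theta$.

\begin{lem}[Counting inversions]
\label{lem:inversions}
For every angle $\theta$,
$$
V-W_\theta=2\iint_{R-w\le s<r\le R+w}I(r,s,\theta)\,dr\,ds\,.
$$
\end{lem}

\begin{proof}
For $u<t$, we have
\begin{align*}
I(R+t,R+u,\theta)&=\bigl\langle\one_{t<0}+f_t,\,T_\theta(\one_{u\ge0}-f_u)\bigr\rangle\\
&=\one_{u\ge0}\,\|f_t\|^2+\one_{t<0}\,\|f_u\|^2-\langle f_t,T_\theta f_u\rangle\,.
\end{align*}
Here we have used that $f_t\ge0$ for $t\ge0$, and $f_u\le0$ for $u<0$. Integrate over $-w\le u<t\le w$. The first two terms add up to $\frac12V$. Since $T_\theta$ is self-adjoint, the last one gives $-\frac12W_\theta$.
\end{proof}

The next lemma has no analogue in the plane.

\begin{lem}[Chains]
\label{lem:chain}
Let $\theta_1,\dots,\theta_N$ be positive angles with
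$$
\max_j\theta_j\le\theta\le\theta_1+\dots+\theta_N\le\pi\,.
$$
Then, for any radii $r_0,\dots,r_N$,
$$
I(r_0,r_N,\theta)\le\sum_{j=1}^NI(r_{j-1},r_j,\theta_j)\,.
$$
\end{lem}

\begin{proof}
Since $n\ge3$, the sphere $S^{n-1}$ contains a great two-sphere. In it, consider polygonal paths $\xi_0,\dots,\xi_N$ with side lengths $\theta_1,\dots,\theta_N$. The distance between the endpoints is a continuous function of the $N-1$ turning angles. For the straight path it is $\sum\theta_j\ge\theta$. For a path that stays on one great circle and always steps back in the direction of $\xi_0$, it is at most $\max\theta_j\le\theta$. So there is a path whose endpoints are at distance $\theta$.

Apply a Haar-distributed $Q\in O(n)$ to this path. If $(r_0,Q\xi_0)\in A$ and $(r_N,Q\xi_N)\notin A$, then for some $j$ we have $(r_{j-1},Q\xi_{j-1})\in A$ and $(r_j,Q\xi_j)\notin A$. The claim follows by taking probabilities.
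\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Consider the set of nearly horizontal jumps,
$$
\Sigma=\{(r,s):\ R-w\le s<r\le R+w\,,\ \ r-s\le8w\eps/\rho\}\,.
$$
On $\Sigma$, Eqs.~\eqref{eq:cos1} and~\eqref{eq:cos2} give $p=O(w)$ and
\begin{equation}
\label{eq:angle}
\theta_\eps(r,s)=(1+O(w))\,\eps/\rho\,.
\end{equation}
By Eq.~\eqref{eq:density}, $k_\eps(r,s)\sn^{n-1}\!r=(1+O(w))\,b\rho^{n-1}/\eps$. Keeping only these jumps in Eq.~\eqref{eq:def-X}, we find
\begin{equation}
\label{eq:X-lower}
X\ge(1+O(w))\,\frac{4\rho^2Z}{\eps^2}\,J\,,\qquad
J:=\iint_\Sigma I\bigl(r,s,\theta_\eps(r,s)\bigr)\,dr\,ds\,.
\end{equation}

Let $N=\lceil(1+C_1w)\theta\rho/\eps\rceil$, where $C_1>0$ is chosen below. Given radii $s<r$ in the shell, put $r_j=r-\frac jN(r-s)$. Since $N\ge\rho/(4\eps)$, each pair $(r_{j-1},r_j)$ lies in $\Sigma$. By Eq.~\eqref{eq:angle}, the angles $\theta_j=\theta_\eps(r_{j-1},r_j)$ add up to at least $\theta$ if $C_1$ is large enough, independently of $w$. For small $w$ they satisfy the other hypotheses of Lemma~\ref{lem:chain} as well.

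The linear map $(r,s)\mapsto(r_{j-1},r_j)$ has determinant $1/N$. Hence each of the $N$ terms in Lemma~\ref{lem:chain} integrates to at most $NJ$, and Lemma~\ref{lem:inversions} yields
$$
V-W_\theta\le2N^2J=(1+O(w))\,\frac{2\theta^2\rho^2}{\eps^2}\,J\,.
$$
Combining this with Eq.~\eqref{eq:X-lower} completes the proof.
\end{proof}

It remains to estimate $W_\theta$. By the Funk--Hecke formula, $T_\theta$ acts on the spherical harmonics of degree $k$ as multiplication by a number $\beta_k(\theta)$. Evaluating it on $(\xi_1+i\xi_2)^k$ at $\xi=e_1$ gives Laplace's integral
\begin{equation}
\label{eq:Laplace}
\beta_k(\theta)={\mathbb E}\,(\cos\theta+i\omega_1\sin\theta)^k\,,
\end{equation}
where $\omega$ is uniformly distributed on $S^{n-2}$.

\begin{prop}[Spectral gap]
\label{prop:gap}
Set $\bar\beta(\theta)=\cos^2\theta+\frac38\sin^4\theta$. If $A$ is centered and $0<\theta\le\frac\pi2$, then
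$$
W_\theta\le\bar\beta(\theta)\,V+C_w\Gamma^2\,.
$$
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:Laplace}, $\beta_2\le\cos^2\theta$ and $\beta_3\le\cos^3\theta$. For $k\ge4$,
$$
|\beta_k|\le{\mathbb E}\,(\cos^2\theta+\omega_1^2\sin^2\theta)^2\le\bar\beta(\theta)\,,
$$
because ${\mathbb E}\,\omega_1^2=\frac1{n-1}\le\frac12$ and ${\mathbb E}\,\omega_1^4=\frac3{n^2-1}\le\frac38$. In view of Eq.~\eqref{eq:bathtub}, the components of $M$ of degree $k\ge2$ contribute at most $\bar\beta V$ to $W_\theta$.

For the two lowest degrees, let $\phi(r)=(\rho/\sn r)^{n-1}$ in the shell and $\phi=0$ elsewhere. If $Y$ is one of the functions $1,\xi_1,\dots,\xi_n$, then
$$
|S^{n-1}|\,\rho^{n-1}\langle M,Y\rangle=\int f\,\phi\,Y\,dx\,.
$$
For $Y=1$ we may replace $\phi$ by $\phi-1$, since $|A|=|B|$. For $Y=\xi_i$ we may replace it by $\phi+\psi'$, since $A$ and $B$ are centered. Both functions are bounded in absolute value by $C_w\min\{1,|r-R|\}$. Thus $|\langle M,Y\rangle|\le C_w\Gamma$, and these components contribute at most $C_w\Gamma^2$.
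\end{proof}

\section{Geometric reduction}
\label{sec:reduce}

The estimates obtained so far leave error terms $\Gamma^2$ and $|F_w|$, and require $A$ to be centered. The three propositions of this section take care of these points.

\begin{prop}[Near-maximizers]
\label{prop:close}
If $\eps$ is sufficiently small and $\delta_\eps(A)\le D\eps$ for some $D\in[0,1]$, then $\alpha^2(A)\lesssim\eps^{1/8}+D$.
\end{prop}

\begin{prop}[Centering]
\label{prop:center}
If $|A\Delta B|$ is sufficiently small, there is an isometry $g$ such that $gA$ is centered and $|gA\Delta B|\lesssim|A\Delta B|$.
\end{prop}

\begin{prop}[Mass outside the shell]
\label{prop:far}
If $\ell_0:=\eps+\Gamma^{\frac1{2n}}\le\frac w2$, then
$$
\eps\,|F_w|\le C_w\,\ell_0\,(X+\eps\Gamma)\,.
$$
\end{prop}

We will use the quantitative isoperimetric inequality, due to Fusco, Maggi, and Pratelli in $\RR^n$~\cite{FMP}, to B\"ogelein, Duzaar, and Fusco on $\mathbb S^n$~\cite{BDF}, and to B\"ogelein, Duzaar, and Scheven on $\mathbb H^n$~\cite{BDS}. It states that if a set $U$ of finite perimeter has the same volume as a ball $B'$, then
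\begin{equation}
\label{eq:isop}
\inf_z|U\Delta B'_z|^2\le C\,(\Per U-\Per B')\,,
\end{equation}
where $C$ is uniform as the radius of $B'$ ranges over a compact interval of admissible radii. We also need two lemmas.

\begin{lem}[Subadditivity]
\label{lem:subadd}
For $\eps,\tau\in(0,1]$, we have $P_\tau(A)\le(\frac\tau\eps+2)P_\eps(A)$.
\end{lem}

\begin{proof}
Let $N=\max\{2,\lceil\tau/\eps\rceil\}$. Two points at distance $\tau$ can be joined by $N$ steps of length $\eps$: take $N-2$ steps along the geodesic, and bridge the remaining distance with an isosceles triangle. If an isometric copy of this path starts in $A$ and ends in $A^c$, then so does one of its steps. By Eq.~\eqref{eq:Haar}, $P_\tau\le NP_\eps$.
\end{proof}

\begin{lem}[Small sets]
\label{lem:small}
If $F\subset\XX$ has finite volume and $0<\ell\le1$, then $\nu_\ell(F\times F)\lesssim\ell^{-1}|F|^{1+\frac1n}$.
\end{lem}

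\begin{proof}
Let $K$ be the self-adjoint operator that averages a function over the spheres of radius $\ell$ in $\XX$. By Eq.~\eqref{eq:density}, two independent jumps of length $\ell$ from $x$ end at a distance $s\le2\ell$ from $x$ whose density is $O(\ell^{-2}s)$. The endpoint is isotropic about $x$, so its density with respect to volume is $O(\ell^{-2}s^{2-n})$. Splitting at $s=|F|^{1/n}$ gives $K^2\one_F\lesssim\ell^{-2}|F|^{2/n}$. By Schwarz' inequality,
$$
\nu_\ell(F\times F)^2\le|F|\int(K\one_F)^2\,dx=|F|\int_FK^2\one_F\,dx\lesssim\ell^{-2}|F|^{2+\frac2n}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Put $\kappa=\frac12\int|\omega_1|\,d\sigma$. The geodesic flow preserves $dx\,d\sigma$. Integrating along geodesics, we therefore have for every smooth function $u$ with first and second derivatives in $L^1$
\begin{equation}
\label{eq:Taylor}
0\le2\kappa\tau\|\nabla u\|_{L^1}-\int|u(x)-u(y)|\,d\nu_\tau\le\tau^2\|\nabla^2u\|_{L^1}\,.
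\end{equation}
Applying the first inequality to approximations of $\one_B$ gives $P_\eps(B)\le\kappa\eps\Per B$. Hence
\begin{equation}
\label{eq:P-upper}
P_\eps(A)\le\eps\,(\kappa\Per B+D)\,.
\end{equation}

Let $\lambda=\eps^{1/4}$ and $\tau=\eps^{3/4}$. Choose a smooth, nonnegative radial function $\varrho(|z|)$ of integral one, supported in $|z|\le\lambda$, whose Hessian has $L^1$-norm $O(\lambda^{-2})$. Define $u(x)=\int_A\varrho(\dist(x,y))\,dy$. Then $\|\nabla^2u\|_{L^1}\lesssim\lambda^{-2}$. By Lemma~\ref{lem:subadd} and Eq.~\eqref{eq:P-upper},
\begin{equation}
\label{eq:u-close}
\|u-\one_A\|_{L^1}\le2\int\varrho(|z|)\,P_{|z|}(A)\,dz\lesssim\lambda\,.
\end{equation}

Let $g_0\in G$ be the translation by $\tau$ along a geodesic through $o$ (a rotation, on the sphere). It moves each point with $|z|\le\lambda$ by at most $\tau\cosh\lambda$. Since $u(go)=\int\varrho(|z|)\one_A(gz)\,dz$, Eq.~\eqref{eq:Haar} and Lemma~\ref{lem:subadd} give
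\begin{align*}
\int|u(x)-u(y)|\,d\nu_\tau
&\le\int\varrho(|z|)\int_G|\one_A(gz)-\one_A(gg_0z)|\,dg\,dz\\
&\le2\Bigl(\frac{\tau\cosh\lambda}\eps+2\Bigr)P_\eps(A)\,.
\end{align*}
We insert this into Eq.~\eqref{eq:Taylor}, and use Eq.~\eqref{eq:P-upper} along with $\eps/\tau=\tau/\lambda^2=\lambda$. The result is
$$
\|\nabla u\|_{L^1}\le\Per B+C(\lambda+D)\,.
$$

By the co-area formula, there is a level $t\in[\sqrt\lambda,1-\sqrt\lambda]$ such that $U=\{u>t\}$ satisfies $\Per U\le\Per B+C(\sqrt\lambda+D)$. By Eq.~\eqref{eq:u-close}, $|U\Delta A|\lesssim\sqrt\lambda$. The ball of volume $|U|$ thus has radius $R+O(\sqrt\lambda)$, and Eq.~\eqref{eq:isop} implies $\alpha^2(A)\lesssim\sqrt\lambda+D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
We may assume that $|A\Delta B|>0$. Consider the smooth function $\Psi_A(z)=\int_A\psi(\dist(x,z))\,dx$. The function $\Psi_B$ is radial, and by the divergence theorem its Laplacian at $o$ equals $\psi'(R)\Per B<0$. Hence $\Psi_B(z)\le\Psi_B(o)-c|z|^2$ near $o$. The gradient of $\Psi_A-\Psi_B$ is $O(|A\Delta B|)$, so
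$$
\Psi_A(z)-\Psi_A(o)\le-c|z|^2+C|z|\,|A\Delta B|
$$
near $o$. It follows that $\Psi_A$ has a local maximum at a point $z_0$ with $|z_0|\lesssim|A\Delta B|$. Let $g$ be an isometry with $gz_0=o$. The equation $\nabla\Psi_A(z_0)=0$ is Eq.~\eqref{eq:centered} for $gA$, and $|gA\Delta B|=|A\Delta B_{z_0}|\le|A\Delta B|+C|z_0|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
We may assume that $\Gamma>0$. Let $\ell=N\eps$, where $N=\lceil\Gamma^{\frac1{2n}}/\eps\rceil$, so that $\Gamma^{\frac1{2n}}\le\ell\le\ell_0$. Call a pair $(x,y)$ at distance $\ell$ \emph{descending} if the distance from $o$ decreases along the geodesic from $x$ to $y$. Cut this geodesic into $N$ steps of length $\eps$. If the pair is descending and lies in $A\times A^c$, then one of the steps lies in $A\times A^c$, and on that step $1-\zeta\ge1$. By Eq.~\eqref{eq:Haar},
\begin{equation}
\label{eq:descending}
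\nu_\ell\{(x,y)\in A\times A^c\ \text{descending}\}\le NX\,.
\end{equation}

By Eq.~\eqref{eq:cos1}, the derivative of $s$ with respect to $\tau$ has the sign of $p+\ct r/\ct\tau$. Recall that $\ct$ is decreasing and $2|\ct R|<\ct w$. So along a geodesic of length $\ell$, the distance from $o$ decreases if $r\ge R$ and $p\le-\frac12$, and increases if $r\le R$ and $p\ge\frac12$. Both sets of directions have the same positive measure.

Let $x\in F_w\cap A$, and let $y$ be the end of a jump of length $\ell$ from $x$ with $p\le-\frac12$. Since $|y|>R+\frac w2$, either $y\in F_{w/2}$, or $(x,y)$ is counted in Eq.~\eqref{eq:descending}. Likewise, let $y\in F_w\setminus A$, and let $x$ be the end of a jump from $y$ with $p\ge\frac12$. Then either $x\in F_{w/2}$, or $(x,y)$ is counted in Eq.~\eqref{eq:descending}. Using the symmetry of $\nu_\ell$ and Lemma~\ref{lem:small}, we conclude that
$$
|F_w|\lesssim NX+\nu_\ell(F_{w/2}\times F_{w/2})\le\frac\ell\eps\,X+C_w\,\ell^{-1}\Gamma^{1+\frac1n}\,.
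$$
The claim follows because $\ell^{-1}\Gamma^{\frac1n}\le\Gamma^{\frac1{2n}}\le\ell_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix $w$ so small that the factors $1+O(w)$ in Propositions~\ref{prop:first} and~\ref{prop:second} are at most $\frac{11}{10}$. From now on, all constants depend only on $\XX$ and $R$. Let $\eps\le\eps_0$, where $\eps_0$ is small.

If $\delta_\eps(A)>\eps_0\,\eps$, the claim holds because $\gamma(A)\le2|B|$. Otherwise, Proposition~\ref{prop:close} gives $\alpha(A)\lesssim\eps_0^{1/16}$. The deficit and $\gamma$ are invariant under isometries. By Proposition~\ref{prop:center}, we may therefore assume that $A$ is centered and
$$
\Gamma\le|A\Delta B|\lesssim\eps_0^{1/16}\,.
$$
In particular, $\Gamma$ and $\ell_0=\eps+\Gamma^{\frac1{2n}}$ are as small as we like once $\eps_0$ is small.

For $\theta=\frac14$ we have $1-\bar\beta(\theta)=\sin^2\theta\,(1-\frac38\sin^2\theta)\ge\frac9{10}\theta^2$. By Propositions~\ref{prop:gap} and~\ref{prop:second},
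$$
\tfrac9{10}\,\theta^2\,V\le V-W_\theta+C\Gamma^2\le\tfrac{11}{20}\,\theta^2\,\frac XZ+C\Gamma^2\,.
$$
Since $Z$ is a constant multiple of $\eps$, this means that
\begin{equation}
\label{eq:ZV}
ZV\le\tfrac{11}{18}X+C\eps\Gamma^2\,.
\end{equation}
Recall that $\Gamma\lesssim V+|F_w|$. Eq.~\eqref{eq:ZV} and Proposition~\ref{prop:far} give
$$
\eps\Gamma\lesssim X+\eps\Gamma^2+\ell_0(X+\eps\Gamma)\,.
$$
For small $\eps_0$, the terms involving $\eps\Gamma$ on the right can be absorbed, and we obtain $\eps\Gamma\lesssim X$.

Finally, we insert these bounds into Proposition~\ref{prop:first}. As $\frac{11}{10}\cdot\frac{11}{18}<\frac34$,
$$
\delta_\eps(A)\ge\tfrac14X-C(\Gamma+\ell_0)X\ge\tfrac15X\gtrsim\eps\,\Gamma\ge\eps\,\gamma(A)\,,
$$
provided that $\eps_0$ is small enough. If $\delta_\eps(A)=0$, then $\alpha(A)=0$. The infimum defining $\alpha$ is then attained, and $A$ is a ball up to a null set.
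\hfill$\Box$

\section{Proofs of Theorems~\ref{thm:kernel} and~\ref{thm:local}}
\label{sec:long}

In this section, $\XX=\RR^n$ and $R=1$. For longer jumps we return to the expansion used in~\cite{BC},
\begin{equation}
\label{eq:expand}
\delta_\tau(A)=-2\int f(x)\bigl(\Phi_\tau(|x|)-\Phi_\tau(1)\bigr)\,dx-\int f(x)f(y)\,d\nu_\tau\,,
\end{equation}
where $\Phi_\tau(r)$ is the probability that a jump of length $\tau$ from radius $r$ lands in $B$.

\begin{lem}[Long jumps]
\label{lem:long}
For all $\tau>0$, we have $|\delta_\tau(A)|\lesssim(1+\tau^{-1})\,\gamma(A)$.
\end{lem}

\begin{proof}
For $|x|=1+t$, let $Q(x)$ be the probability that $\bigl||x+\tau\omega|-1\bigr|\le|t|$. By Eq.~\eqref{eq:density}, $k_\tau(r,s)\le b(\tau^{-1}+r^{-1})$. Using this for $|t|\le\frac12$, and $Q\le1$ otherwise, we get
$$
Q(x)\lesssim(1+\tau^{-1})\min\{1,|t|\}\,.
$$
Moving $x$ to $x/|x|$ moves the endpoint of each jump by $|t|$, and so $|\Phi_\tau(|x|)-\Phi_\tau(1)|\le Q(x)$. In the last integral of Eq.~\eqref{eq:expand}, we may assume by symmetry, at the cost of a factor $2$, that $y$ is at least as close to $\partial B$ as $x$. Since $|f(y)|\le1$, it follows that
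$$
|\delta_\tau(A)|\le4\int|f|\,Q\,dx\lesssim(1+\tau^{-1})\,\Gamma\,.
$$
Now minimize over the translates of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Write the given set as $LA$, where $L>0$ and $|A|=|B|$. By rotation invariance and scaling,
$$
P_\mu(LA)-P_\mu(LB)=L^n\int\delta_{|z|/L}(A)\,d\mu(z)\,,
$$
where $P_\mu(LB)$ is finite because $P_\tau(B)\lesssim\tau$. We apply Theorem~\ref{thm:main} for $|z|\le\eps_0L$. For $|z|>\eps_0L$, Lemma~\ref{lem:long} gives $\delta_{|z|/L}(A)\ge-C\gamma(A)|z|/L$. Thus the difference is at least
$$
L^{n-1}\gamma(A)\Bigl(c\int_{|z|\le\eps_0L}|z|\,d\mu-C\int_{|z|>\eps_0L}|z|\,d\mu\Bigr)\,.
$$
The expression in parentheses is positive for all large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $\eps>1$ is Example~\ref{ex:hollow}. Fix $\eps\in(0,1)$, and allow all constants to depend on $\eps$. By Proposition~\ref{prop:center}, we may assume that $A$ is centered and that $\Gamma$ is small. Put $\theta=\theta_\eps(1,1)$ and $k_0=k_\eps(1,1)>0$. Then $a:=\cos\theta=1-\eps^2/2$ lies in $(\frac12,1)$, and
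\begin{equation}
\label{eq:local-gap}
\cos\theta-\bar\beta(\theta)=(1-a)\Bigl(a-\tfrac38(1-a)(1+a)^2\Bigr)>0\,,
\end{equation}
because $(1-a)(1+a)^2\le\frac98$ on that interval.

{\em Step 1: The first integral in Eq.~\eqref{eq:expand}.}
By Eq.~\eqref{eq:cos1}, $\Phi_\eps(r)$ is the probability that
$$
p<\frac{1-\eps^2}{2\eps r}-\frac r{2\eps}\,.
$$
Since $\eps<1$, the right hand side decreases with $r$. So $\Phi_\eps$ is nonincreasing, and differentiation gives $\Phi_\eps'(1)=-k_0\cos\theta$. The first term of Eq.~\eqref{eq:expand} is therefore at least
$$
(1+O(w))\,|S^{n-1}|\,k_0\,V\cos\theta+cw\,|F_w|\,.
$$

{\em Step 2: Jumps within the shell.}
For small $w$, these contribute
$$
|S^{n-1}|\Bigl(k_0W_\theta+\int_{-w}^w\int_{-w}^w\langle f_t,D_{t,u}f_u\rangle\,dt\,du\Bigr)
$$
to the second integral in Eq.~\eqref{eq:expand}. Here, with $r=1+t$ and $s=1+u$,
$$
D_{t,u}=r^{n-1}k_\eps(r,s)\,T_{\theta_\eps(r,s)}-k_0T_\theta\,.
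$$
By Eq.~\eqref{eq:Laplace}, the multipliers $\beta_k$ are continuous, and tend to zero uniformly near $\theta$ as $k\to\infty$. Hence the operator norm of $D_{t,u}$ on $L^2(\sigma)$ is at most $q^2$, where $q=q(w)\in(0,1)$ tends to zero with $w$. The operators $D_{t,u}$ are also self-adjoint and uniformly bounded on $L^\infty$. Since $f$ takes the values $0,\pm1$, it follows that
$$
|\langle f_t,D_{t,u}f_u\rangle|\lesssim\min\bigl\{\|f_t\|^2,\ \|f_u\|^2,\ q^2(\|f_t\|^2+\|f_u\|^2)\bigr\}\,.
$$
We use the first bound where $|u|\le q|t|$, the second where $|t|\le q|u|$, and the third elsewhere. Each region contributes $O(qV)$.

{\em Step 3: The remaining jumps.}
These have an endpoint in $F_w$, and contribute at most $2\nu_\eps(F_w\times(A\Delta B))$ in absolute value. Let $0<\lambda\le\min\{w,\frac{1-\eps}2\}$. A jump can land within distance $\lambda$ of $\partial B$ only if it starts at a radius $r\ge\frac{1-\eps}2$. By Eq.~\eqref{eq:density}, it then does so with probability $O(\lambda)$. The rest of $A\Delta B$ is $F_\lambda$, which contains $F_w$. By Lemma~\ref{lem:small},
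$$
\nu_\eps(F_w\times(A\Delta B))\lesssim\lambda\,\Gamma/w+(\Gamma/\lambda)^{1+\frac1n}\,.
$$

Collecting the three steps and applying Proposition~\ref{prop:gap}, we arrive at
\begin{align*}
\delta_\eps(A)\ge{}&|S^{n-1}|\,k_0\bigl(\cos\theta-\bar\beta(\theta)-O(w+q)\bigr)V+cw\,|F_w|\\
&-C_w\Gamma^2-C\lambda\,\Gamma/w-C(\Gamma/\lambda)^{1+\frac1n}\,.
\end{align*}
By Eq.~\eqref{eq:local-gap}, we can fix $w$ such that the first line is at least $c_1\Gamma$ for some $c_1>0$. Next we fix $\lambda$ with $C\lambda/w\le c_1/4$. For sufficiently small $\Gamma$, we conclude that $\delta_\eps(A)\ge\frac12c_1\Gamma\ge\frac12c_1\gamma(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDF} V.~B\"ogelein, F.~Duzaar, and N.~Fusco, \emph{A quantitative isoperimetric inequality on the sphere}, Adv. Calc. Var. \textbf{10} (2017), 223--265.

\bibitem{BDS} V.~B\"ogelein, F.~Duzaar, and C.~Scheven, \emph{A sharp quantitative isoperimetric inequality in hyperbolic $n$-space}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3967--4017.

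\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu, \emph{Another look at Sobolev spaces}, Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BC} A.~Burchard and G.~R. Chambers, \emph{A stability result for Riesz potentials in higher dimensions}, arXiv preprint, July 2020.

\bibitem{Ca} X.~Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. \textbf{199} (2020).

\bibitem{CN} A.~Cesaroni and M.~Novaga, \emph{The isoperimetric problem for nonlocal perimeters}, Discrete Contin. Dyn. Syst. Ser. S \textbf{11} (2018), 425--440.

\bibitem{CGKP} D.~Chistikov, O.~Goulko, A.~Kent, and M.~Paterson, \emph{Globe-hopping}, Proc. R. Soc. A \textbf{476} (2020), 20200038.

\bibitem{Ch} M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.

\bibitem{FL} R.~L. Frank and E.~H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{22} (2021), 1241--1263.

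\bibitem{Fu} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\RR^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{FJ} N.~Fusco and V.~Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{FMP} N.~Fusco, F.~Maggi, and A.~Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. \textbf{168} (2008), 941--980.

\bibitem{GMP} M.~Goldman, B.~Merlet, and M.~Pegon, \emph{Uniform $C^{1,\alpha}$-regularity for almost-minimizers of some nonlocal perturbations of the perimeter}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{GK} O.~Goulko and A.~Kent, \emph{The grasshopper problem}, Proc. R. Soc. A \textbf{473} (2017), 20170494.

\bibitem{KP} A.~Kent and D.~Pital\'ua-Garc\'ia, \emph{Bloch-sphere colorings and Bell inequalities}, Phys. Rev. A \textbf{90} (2014), 062124.

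\bibitem{KKO} G.~Kindler, N.~Kirshner, and R.~O'Donnell, \emph{Gaussian noise sensitivity and Fourier tails}, Israel J. Math. \textbf{225} (2018), 71--109.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, second ed., Amer. Math. Soc., 2001.

\bibitem{LKCKG} D.~Llamas, J.~Kent-Dobias, K.~Chen, A.~Kent, and O.~Goulko, \emph{Origin of symmetry breaking in the grasshopper model}, Phys. Rev. Research \textbf{6} (2024), 023235.

\bibitem{Pa} V.~Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. \textbf{199} (2020).

\end{thebibliography}

\end{document}
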